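\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eT}{{\mathbf T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}
\newcommand{\Part}[1]{\smallskip\noindent\textit{Part #1.}}

\title{Accelerants of canonical systems on a finite interval:
distributional potentials down to the critical Sobolev index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correspondence between accelerants and matrix-valued potentials of canonical
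systems of Dirac type is extended to potentials in the Sobolev spaces $W_2^s$,
$-1/2<s<0$. The accelerants of such potentials are characterized by testing the
convolution operator and its inverse on exponentials. Membership of the accelerant
in $W_2^s$ is neither necessary nor sufficient. For $s\le-1/2$ no continuous
extension exists. A bijection at the critical regularity is obtained when the
potential is replaced by the Hamiltonian. It covers integrable potentials, measures
and scalar white noise.
\end{abstract}

\section{Introduction}

Fix $\eT>0$, and let $k$ be an $r\times r$ matrix function on $[-\eT,\eT]$ which
satisfies $k(-t)=k(t)^*$ and is continuous apart from a possible jump at zero. In
the terminology going back to Krein \cite{Kr}, $k$ is an \emph{accelerant} if all
the operators
\[
(T_\tau f)(t)=f(t)-\int_0^\tau k(t-s)f(s)\,ds,\qquad 0<\tau\le\eT,
\]
are invertible on $L^2_r(0,\tau)$. Equivalently, $T=T_\eT$ is strictly positive. If
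$\gamma_\tau(t,s)$ is the kernel of $T_\tau^{-1}-I$, then
$v(\tau)=-i\gamma_\tau(\tau,0)$ is continuous on $[0,\eT]$; see \cite{A1}. It is
the \emph{potential generated by} $k$, and it defines the canonical system
\begin{equation}\label{sys}
u'=i\lambda ju+\begin{bmatrix}0&iv\\-iv^*&0\end{bmatrix}u,\qquad u(0,\lambda)=Q^*.
\end{equation}
Here and below $I$ is an identity of the appropriate size, and
\[
j=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad
Q=\frac1{\sqrt2}\begin{bmatrix}I&-I\\I&I\end{bmatrix},\qquad
J=QjQ^*=\begin{bmatrix}0&I\\I&0\end{bmatrix}.
\]
Our starting point is a theorem of Alpay, Gohberg, Kaashoek, Lerer and Sakhnovich
\cite[Theorem 1.2]{A2}.

\begin{Tm}\label{old}
Every continuous $r\times r$ potential on $[0,\eT]$ is generated by exactly one
accelerant.
\end{Tm}

Continuity is known not to be essential. Square integrable potentials are treated
in \cite{De,Sa}. Puyda \cite{Pu} showed that $k\mapsto v$ is a homeomorphism from
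the accelerants in $L^p$ onto $L^p$ for $1\le p<\infty$, and Mykytyuk and Puyda
\cite{MP} removed the symmetry condition. For $r=1$, Zeng \cite{Ze} studied
potentials that are measures. In all these cases $T$ is bounded and boundedly
invertible.

We ask how rough the potential may be, and which accelerants then occur. Write
$W^s$ for the space of matrix functions or distributions with entries in the
Sobolev space $W_2^s(0,\eT)$. For potentials in $W^s$ with $s<0$ the operator $T$
may be unbounded, so we work with forms.

A \emph{helical function} (cf.\ \cite{AD}) is a continuous $r\times r$ matrix
function $g$ on $[-\eT,\eT]$ such that $g(0)=0$, $g(-x)=g(x)^*$, and
\begin{equation}\label{form}
(Tf,f):=-\iint df(x)^*\,g(x-t)\,df(t)\ge0
\end{equation}
for all $f:\BR\to\BC^r$ of bounded variation vanishing outside $[0,\eT]$. This form
depends only on the distribution $k=\delta I-g''$, which determines $g$ up to a
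term $iBx/2$ with $B=B^*$. For an accelerant one may take
\begin{equation}\label{gk}
g(x)=\frac x2I-\int_0^x(x-t)k(t)\,dt,\qquad 0\le x\le\eT.
\end{equation}
For a $\BC^r$-valued distribution $b$ we put
\begin{equation}\label{inv}
(T_\tau^{-1}b,b):=\sup_{f\in C_c^\infty(0,\tau)}
\big\{2\re(b,f)-(Tf,f)\big\}\in[0,\infty],
\end{equation}
omitting $\tau$ when $\tau=\eT$. Let $e_y(x)=e^{-yx}$ on $(0,\eT)$, let
$\xi_1,\dots,\xi_r$ be the standard basis of $\BC^r$, and define, for $y>0$,
\begin{equation}\label{D}
D(y)=2y\sum_{i=1}^r\Big\{(Te_y\xi_i,e_y\xi_i)+(T^{-1}e_y\xi_i,e_y\xi_i)
-2\|e_y\|^2\Big\}.
\end{equation}
The function $e_y\xi_i$ is an $L^2$-limit of test functions of uniformly bounded
variation. Hence we may replace $f$ by $f+e_y\xi_i$ in \eqref{inv}, which gives
\begin{equation}\label{D2}
D(y)=2y\sum_i\sup_f\big\{2\re((I-T)e_y\xi_i,f)-(Tf,f)\big\}\ge0.
\end{equation}
We call $k=\delta I-g''$ a \emph{generalized accelerant} if $g$ is helical and
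$D(y)=O(1)$ as $y\to\infty$.

\begin{Tm}\label{main}
Let $-1/2<s<0$.
\begin{enumerate}
\item[\rm(a)] For each $v\in W^s$ there is a unique distribution $k$ on
$(-\eT,\eT)$ with the following property: whenever continuous potentials converge
to $v$ in $W^s$, their accelerants converge to $k$ as distributions.
\item[\rm(b)] The map $v\mapsto k$ is a bijection of $W^s$ onto the set of
generalized accelerants for which
\[
\cE_s(k):=\int_1^\infty D(y)\,y^{2s}\,dy<\infty.
\]
\item[\rm(c)] Under this bijection, $v_n\to v$ in $W^s$ if and only if $k_n\to k$
as distributions and $\cE_s(k_n)\to\cE_s(k)$.
\end{enumerate}
For $s\le-1/2$ statement {\rm(a)} is false.
\end{Tm}

In contrast with the $L^p$ theory, the condition in (b) cannot be replaced by
$k\in W^s$; see Proposition \ref{linear}.

The failure at $s=-1/2$ disappears if the system is described by its Hamiltonian.
Let $\cP$ be the set of positive definite $2r\times2r$ matrices $G$ with $GJG=J$. A
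\emph{Hamiltonian} is an integrable function $H:(0,\eT)\to\cP$. The Hamiltonian of
\eqref{sys} is $H(x)=u(x,0)^*u(x,0)$. In Section \ref{s2} we show that the map
$H\mapsto g$, given for continuous potentials by Theorem \ref{old} and \eqref{gk},
extends by continuity to all Hamiltonians. Put
\[
\rho(G_1,G_2)=\tr(G_1^{-1}G_2)-2r,\quad
N_B=\begin{bmatrix}I&0\\iB&I\end{bmatrix},\quad
\cP_0=\{N_B^*N_B:B=B^*\}.
\]
On $\cP$ the function $\rho$ is symmetric and nonnegative, and on bounded subsets
it is comparable to $\|G_1-G_2\|^2$. The oscillation of $H$ at scale $1/y$ is
measured by
\begin{multline}\label{Delta}
\Delta(y)=\inf_{G_0\in\cP_0}\Big\{y^2\int_0^\eT\!\!\int_0^x
e^{-y(x-t)}\rho(H(x),H(t))\,dt\,dx\\
+y\int_0^\eT e^{-yx}\rho(H(x),G_0)\,dx\Big\}.
\end{multline}
We call $H$ \emph{admissible} if $\Delta(y)=O(1)$ as $y\to\infty$. This is a
nonlinear version of the critical Besov class $B^{1/2}_{2,\infty}$.

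\begin{Tm}\label{crit}
The map $H\mapsto g$ is a bijection of the set of admissible Hamiltonians onto the
set of helical functions with $D(y)=O(1)$ as $y\to\infty$. With
$\ell=\begin{bmatrix}2g'&I\end{bmatrix}$, its inverse is given by
\begin{equation}\label{krein}
c^*\Big(\int_0^\tau(H(x)+J)\,dx\Big)c=(T_\tau^{-1}\ell c,\ell c),
\qquad c\in\BC^{2r},\ 0<\tau\le\eT.
\end{equation}
Moreover, if $y\eT\ge2$ and $\min\{D(y),\Delta(y)\}\le M$, then
\begin{equation}\label{two}
D(y)\le C\big(\Delta(y)+e^{-y\eT}\big),\qquad
\Delta(y)\le C\big(D(y)+e^{-y\eT}\big),
\end{equation}
where $C$ depends only on $M$ and $r$.
\end{Tm}

We do not describe the helical functions of Hamiltonians that are not admissible.

Several ingredients have precedents. For continuous potentials \eqref{krein} is a
formula of Krein's type, and it follows from \cite[Theorem 2.1]{A2}. For $r=1$ and
bounded, boundedly invertible $T$, the Hamiltonian was reconstructed by Bessonov
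and Romanov \cite{BR}, and Muckenhoupt's condition was brought into the subject by
Bessonov \cite{Be}. The estimate \eqref{two} is a matrix-valued, finite interval
counterpart of the theorem of Bessonov and Denisov \cite[Theorem 1.2]{BD1}, which
compares the entropy of a $2\times2$ system on the half-line with the oscillation
of its Hamiltonian. We use their idea of comparing $H$ with a slowly varying
solution of a Riccati equation. They related the entropy of $L^2$ potentials to the
$W_2^{-1}$ norm in \cite{BD2}. Recovering Sobolev norms by integration over
imaginary values of the spectral parameter is a device from \cite{KVZ,KT}.

Section \ref{s2} constructs the helical function of a Hamiltonian. Formula
\eqref{krein} is proved in Section \ref{s3} and the estimate \eqref{two} in Section
\ref{s4}. Section \ref{s5} completes the proof of Theorem \ref{crit}. Statements
(a)--(c) of Theorem \ref{main} are derived in Section \ref{s6}. The last section
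contains the counterexample for $s=-1/2$ and further examples.

\section{The helical function of a Hamiltonian}\label{s2}

We first collect some facts about $\cP$. For $G\in\cP$ we have $G^{-1}=JGJ$, and
$G^t\in\cP$ for real $t$. The matrix $G^{1/2}JG^{1/2}$ is a hermitian involution of
trace zero, and $G\ge\pm J$. For $G_1,G_2\in\cP$ the eigenvalues of $G_1^{-1}G_2$
come in reciprocal pairs. The logarithm $d=d(G_1,G_2)$ of the largest one is the
least number with $e^{-d}G_1\le G_2\le e^dG_1$, so $d$ is a metric. With
$\psi(a)=2\cosh a-2$ and $\rho=\rho(G_1,G_2)$ we have
\begin{gather}
d^2\le\psi(d)\le\rho\le r\psi(d),\qquad
\sinh d\le e^d-1\le\rho+\sqrt\rho,\label{geo}\\
\psi(a+b)\le2\psi(a)+2\psi(b)+\psi(a)\psi(b).\label{tri}
\end{gather}
The \emph{length} of a piecewise absolutely continuous path $G$ in $\cP$ is
$\int\|G^{-1/2}G'G^{-1/2}\|$ plus the sum of the $d$-sizes of its jumps. It
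dominates the distance between the endpoints. The path $G^t$, $0\le t\le1$, has
length $\log\|G\|$. Finally, \eqref{Delta} gives
\begin{equation}\label{box}
y^2\iint_{\Omega\times\Omega}\rho(H(x),H(t))\,dt\,dx\le2e\,\Delta(y)
\end{equation}
for every interval $\Omega\subset(0,\eT)$ of length $1/y$.

For $-1/2<s<0$ we use the following standard facts; see \cite{LM,RS}. The space
$W^{s+1}$ is a Banach algebra, compactly embedded in $C[0,\eT]$, and its seminorm
is the square root of $\iint\|f(x)-f(t)\|^2|x-t|^{-3-2s}\,dt\,dx$. The space $W^s$
consists of the derivatives of elements of $W^{s+1}$. Multiplication
$W^{s+1}\times W^s\to W^s$ is continuous, and indicator functions of intervals are
uniformly bounded multipliers of $W^s$. If $f(0)=0$, then
$\int\|f(x)\|^2x^{-2-2s}dx\le C\|f\|^2_{W^{s+1}}$ (Hardy's inequality).

\begin{La}\label{gauge}
Let $(\mathcal X,\mathcal Y)$ be $(C[0,\eT],C^1[0,\eT])$, or $(W^s,W^{s+1})$ with
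$-1/2<s<0$. For $v\in\mathcal X$ and $\lambda=0$, problem \eqref{sys} has a unique
solution $u\in\mathcal Y$. The map $v\mapsto u^*u$ is a homeomorphism of
$\mathcal X$ onto the set of Hamiltonians $H\in\mathcal Y$ with $H(0)=I$.
\end{La}
\bpr For a square matrix $a\in\mathcal X$, the problem $U'=aU$, $U(0)=I$, has a
unique solution in $\mathcal Y$, which is invertible and depends continuously on
$a$. Only the Sobolev case needs comment. For small $a$ one uses the Neumann
series. A general $a$ is close to a smooth function, so there is a partition into
intervals $\Omega_i$ such that all $a\one_{\Omega_i}$ are small, and this partition
serves for a neighbourhood of $a$. The ordered product of the corresponding
solutions is a solution for smooth $a$, hence for all $a$ by continuity. The
problem $V'=-Va$, $V(0)=I$, is solved in the same way, and $(VU)'=0$ gives
invertibility and uniqueness.

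Thus $u$ depends continuously on $v$. Differentiation shows that $u^*ju=J$, whence
$uJu^*=j$ and $u^*u\in\cP$.

Conversely, given $H$, put $S=Q^*H^{1/2}\in\mathcal Y$. Since $S^*jS=J$, we have
$S'S^{-1}=\kappa+\alpha$, where $\kappa$ is block diagonal and skew-hermitian and
$\alpha$ is block off-diagonal and hermitian. The relations $u^*u=H$, $u^*ju=J$,
$u(0)=Q^*$ mean that $u=RS$ with $R$ block diagonal and unitary, $R(0)=I$. Then
\[
u'u^{-1}=(R'+R\kappa)R^{-1}+R\alpha R^{-1}.
\]
This has the form required in \eqref{sys} exactly when $R'=-R\kappa$. The unique
solution of that equation is block diagonal and unitary, and it depends
continuously on $H$. \epr

Call $H$ \emph{regular} if $H\in C^1$ and $H(0)\in\cP_0$. Note that $N_B^*JN_B=J$
and $N_BN_{B'}=N_{B+B'}$. Hence a regular $H$ is uniquely of the form
$N_B^*H_1N_B$, where $H_1$ belongs to a continuous potential. We associate with $H$
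the function $g_1+iBx/2$, where $g_1$ is given by \eqref{gk}. Regular Hamiltonians
are $L^1$-dense among all Hamiltonians: approximate by a step function, and replace
the jumps by short smooth transitions.

For any Hamiltonian put $h=(H+J)/2\ge0$, and let $Z=Z(x,y)$ be the solution of
\begin{equation}\label{Z}
Z'=-yJhZ,\qquad Z(0,y)=I.
\end{equation}
For real $y$ we have $(Z^*JZ)'=-2yZ^*hZ$. The main result of this section is the
following.

\begin{Pn}\label{direct}
The map $H\mapsto g$ has a unique continuous extension from the regular
Hamiltonians to all Hamiltonians, with the $L^1$ norm for $H$ and the uniform norm
for $g$. The function $g$ is helical, and its restriction to $[0,\tau]$ depends
only on that of $H$. Replacing $H$ by $N_B^*HN_B$ adds $iBx/2$ to $g$.

If $H$ is continued to $(\eT,\infty)$ by a constant $H_\infty\in\cP$, then
$g(x)=O(x)$ at infinity, and for $y>0$
\begin{equation}\label{weyl}
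(JH_\infty-I)Z(\eT,y)\col IF=0,\qquad
F:=2y^2\int_0^\infty e^{-yx}g(x)^*\,dx.
\end{equation}
\end{Pn}

We need some identities from \cite[Theorem 2.1 and Proposition 3.1]{A2}. For a
continuous potential let $\theta=\begin{bmatrix}I&0\end{bmatrix}u(\cdot,0)$, so
that $\theta^*\theta=h$. Then $T=\Gamma\Gamma^*$, where $\Gamma^{\pm1}-I$ are lower
triangular integral operators with continuous kernels, and
\begin{equation}\label{cite}
\Gamma^{-1}\ell=\sqrt2\,\theta,\qquad \Gamma^{-1}A\Gamma=L.
\end{equation}
Here $(Af)(x)=\int_0^xf$ and $(Lf)(x)=\theta(x)J\int_0^x\theta^*f$. Multiplying
$\ell$ and $\theta$ on the right by $N_B$, we obtain the same identities for every
regular $H$. Now $e_y\xi=(I+yA)^{-1}\ell\col0\xi$ and $(I+yL)(\theta Z)=\theta$.
Therefore, for regular $H$,
\begin{equation}\label{energy}
(T_\tau^{-1}b,b)=2\int_0^\tau z^*hz\,dx
\end{equation}
in each of the two cases
\begin{equation}\label{pairs}
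b=\ell c,\quad z=c;\qquad\qquad
b=e_y\xi,\quad z=Z(\cdot,y)\col0\xi\quad(y\in\BC).
\end{equation}

\medskip\noindent\textbf{Proof of Proposition \ref{direct}.}
The first two parts of the proof concern regular Hamiltonians.

\Part1 Put $m(x)=\int_0^x\|H\|$. By \eqref{energy},
$(T_x^{-1}2g'\xi,2g'\xi)\le m(x)|\xi|^2$. Apply the inequality
$|(b,f)|^2\le(T_x^{-1}b,b)(Tf,f)$ with $b=2g'\xi$ and $f=\one_{(t,x)}\eta$. Since
$(Tf,f)=2\re\eta^*g(x-t)\eta$, we get
$2\|g(x)-g(t)\|^2\le m(x)\|g(x-t)\|$. Taking first $t=0$, we conclude that
\begin{equation}\label{equi}
2\|g(x)\|\le m(x),\qquad 4\|g(x)-g(t)\|^2\le m(x)\,m(x-t).
\end{equation}

\Part2 Let $H$ be regular on the half-line and eventually constant. By Theorem
\ref{old} the helical functions on the intervals $[0,R]$ are consistent, and
$g(x)=O(x)$ by \eqref{equi}. We show that $Z(R,y)\col IF\to0$ as $R\to\infty$.

On $(0,R)$ we have $e_y-yA^*e_y=e^{-yR}$. By \eqref{cite}, the function
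$\varphi=\Gamma^*(e_yI)$ satisfies $\varphi=yL^*\varphi+e^{-yR}\Gamma^*I$. Hence
$\Psi_R(x)=\sqrt2\,yJ\int_x^R\theta^*\varphi$ satisfies
\[
\Psi_R'=-yJh\Psi_R-\sqrt2\,ye^{-yR}J\theta^*\,\Gamma^*I,\qquad\Psi_R(R)=0.
\]
Both $\theta$ and $\Gamma^*I$ have $L^2(0,R)$ norm $O(\sqrt R)$, so the
inhomogeneous term tends to zero in $L^1$ norm. Also
$\Psi_R(0)=yJ\int_0^R\ell^*e_y\to\col IF$. The matrices $Z(x,y)Z(t,y)^{-1}$,
$t\le x$, are uniformly bounded, because $Jh$ is eventually a constant projection.
Variation of constants proves the claim.

\Part3 Let $H_n$ be regular and $H_n\to H$ in $L^1(0,\eT)$. Continue $H$ by
$H_\infty$. Continue the $H_n$ as regular Hamiltonians equal to $H_\infty$ beyond
$\eT+1$, keeping the $L^1$ convergence.

The initial values of the solutions of \eqref{Z} that decay at infinity form the
$r$-dimensional space $Z(\eT+1,y)^{-1}\ker(JH_\infty-I)$. It is $J$-positive, since
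$Z^*JZ$ is nonincreasing. Thus it contains no nonzero vector $\col0\xi$, and it is
the range of $\col I{F_H}$ for a matrix $F_H=F_H(y)$ which depends continuously on
$H\in L^1(0,\eT+1)$. By Part 2,
\[
2y^2\int_0^\infty e^{-yx}g_n(x)^*\,dx=F_{H_n}(y)\to F_H(y).
\]
By \eqref{equi} the $g_n$ are locally equicontinuous and uniformly $O(1+x)$. The
uniqueness theorem for the Laplace transform shows that they converge locally
uniformly to a function $g$ which depends only on $H$ and satisfies \eqref{weyl}.
As this holds for every approximating sequence, the extended map is continuous. Its
other properties pass to the limit. \epr

\section{Uniqueness of the Hamiltonian}\label{s3}

In this section $H$ is admissible, and constants may depend on $H$.

\begin{Pn}\label{formula}
Identity \eqref{energy} holds for $H$ in both cases \eqref{pairs}, with $y>0$ in
the second. In particular \eqref{krein} holds, and $g$ determines $H$.
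\end{Pn}

The right side of \eqref{inv} is in general only lower semicontinuous in $g$. To
pass to the limit we need a special approximation.

\begin{La}\label{growth}
There are regular Hamiltonians $H_n\to H$ in $L^1$ such that
$\|Z_n(x,i\lambda)\|\le C\exp(C|\lambda|^{3/4})$ for all $n$, all $x\in[0,\eT]$ and
all $\lambda\in\BR$.
\end{La}
\bpr For a positive definite matrix $K$ put $S=K^{1/2}JK^{1/2}$ and
$\pi(K)=K^{1/2}|S|^{-1}K^{1/2}$. Then $\pi(K)J\pi(K)=K^{1/2}S^{-1}K^{1/2}=J$, so
$\pi$ is a continuous map into $\cP$. It is the identity on $\cP$. If $K$ is an
average of elements of $\cP$, then $JKJ\ge K^{-1}$ by convexity of the inverse. In
that case $S^2\ge I$ and $\pi(K)\le K$.

Let $m$ and $n$ run through the powers of two. Divide $(0,\eT)$ into $n$ equal
cells. Let $K_n$ be the step function formed by the averages of $H$, and put
$G_n=\pi(K_n)$. Then $\|G_n\|\le Cn$, so $G_n$ has length at most $Cn\log2n$. Since
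$G_n\to H$ a.e.\ and $0\le G_n\le K_n\to H$ in $L^1$, we have $G_n\to H$ in $L^1$.
For $m\le n$, by \eqref{box},
\[
\int_0^\eT\rho(G_n,G_m)\le\int_0^\eT\big(\tr(JK_nJK_m)-2r\big)
=\frac m\eT\sum_\Omega\iint_{\Omega\times\Omega}\rho(H(x),H(t))\le\frac Cm,
\]
where $\Omega$ runs through the $m$ cells. Modify $G_n$ on short intervals, joining
consecutive values through $I$ along the paths $G^t$. We obtain regular
$H_n\to H$, of length at most $Cn\log2n$, with $\|H_n\|\le Cn$ and
$\int\rho(H_n,G_m)\le C/m$ for $m\le n$.

Let $z'=-i\lambda Jh_nz$, $z\ne0$, and let $G$ be a piecewise $C^1$ path in $\cP$.
Then
\[
(z^*Gz)'=z^*G'z-\tfrac{i\lambda}2\,z^*(GJH_n-H_nJG)z.
\]
The matrix $G^{-1/2}(GJH_n-H_nJG)G^{-1/2}$ is the commutator of the unitary matrix
$G^{1/2}JG^{1/2}$ with $G^{-1/2}H_nG^{-1/2}-I$. By \eqref{geo}, the total increase
of $\log(z^*Gz)$ is therefore at most
\[
\operatorname{length}(G)+|\lambda|\int_0^\eT
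\Big(\rho(H_n,G)+\sqrt{\rho(H_n,G)}\Big)dx.
\]
For $|\lambda|\ge1$ choose $m$ with $m\le|\lambda|^{2/3}<2m$. Take $G=H_n$ if
$n\le m$, and $G=G_m$ otherwise. In both cases the increase is at most
$Cm\log2m+C|\lambda|m^{-1/2}\le C|\lambda|^{3/4}$, and $\|G^{\pm1}\|\le Cm$. For
$|\lambda|\le1$ use Gronwall's inequality. \epr

\noindent\textbf{Proof of Proposition \ref{formula}.}
Take $H_n$ from Lemma \ref{growth}, and give the associated objects the index $n$.
Let $\mu(\tau)$ be the right side of \eqref{energy}. Then $\mu_n\to\mu$ and
$g_n\to g$ uniformly. Passing to the limit for each test function in \eqref{inv}
gives $(T_\tau^{-1}b,b)\le\mu(\tau)$.

For the converse fix $0<\varepsilon<\tau$, and let
$f_n=T_{n,\tau-\varepsilon}^{-1}b_n$, extended by zero. Then
$(T_nf_n,f_n)=(b_n,f_n)=\mu_n(\tau-\varepsilon)$. By \eqref{energy} and Lemma
\ref{growth}, for unit vectors $\xi$,
\[
|(f_n,e_{i\lambda}\xi)|^2\le\mu_n(\tau-\varepsilon)\,
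(T_n^{-1}e_{i\lambda}\xi,e_{i\lambda}\xi)\le C\exp(C|\lambda|^{3/4}).
\]
Choose a Gevrey function $\phi\in C_c^\infty(0,\varepsilon)$ with $\phi\ge0$,
$\int\phi=1$ and $|\widehat\phi(\lambda)|\le C\exp(-|\lambda|^{4/5})$. Then the
functions $p_n=\phi*f_n$ have supports in a fixed compact subset of $(0,\tau)$, and
each of their derivatives is bounded uniformly in $n$. Consequently
\begin{equation}\label{swap}
(T_\tau^{-1}b,b)\ge\limsup_n\big\{2\re(b_n,p_n)-(T_np_n,p_n)\big\}.
\end{equation}
The norm $(T_nf,f)^{1/2}$ is translation invariant, so Minkowski's inequality gives
$(T_np_n,p_n)\le\mu_n(\tau-\varepsilon)$.

Let $0<t<\varepsilon$. If $b_n=e_y\xi$, then
$(b_n,f_n(\cdot-t))=e^{-yt}(b_n,f_n)$. If $b_n=\ell_n\col{c_1}{c_2}$, then
$b_n(x)-b_n(x-t)=2(T_n\one_{(0,t)}c_1)(x)$ for $x>t$, and so
\[
|(b_n,f_n(\cdot-t))-(b_n,f_n)|=2|(T_n\one_{(0,t)}c_1,f_n(\cdot-t))|
\le C\|g_n(t)\|^{1/2},
\]
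with $C$ independent of $n$ and $\varepsilon$. In both cases the right side of
\eqref{swap} is at least $\mu(\tau-\varepsilon)-o(1)$ as $\varepsilon\to0$. Since
$\mu$ is continuous, the proof is complete. \epr

\section{A two-sided estimate}\label{s4}

In this section $H$ is admissible and $y$ is fixed, with $y\eT\ge2$. Constants
depend only on $r$ and $M$.

\begin{Pn}\label{est}
If $\min\{D(y),\Delta(y)\}\le M$, then \eqref{two} holds.
\end{Pn}

We compare $D(y)$ and $\Delta(y)$ with a third quantity. For a $2r\times r$ matrix
$\Xi$ with $N:=-\Xi^*J\Xi>0$, put
\[
G[\Xi]=J+2J\,\Xi N^{-1}\Xi^*J.
\]
The matrix $JG[\Xi]$ equals $-I$ on the range of $\Xi$ and $I$ on its
$J$-orthogonal complement, which is $J$-positive. Hence $G[\Xi]\in\cP$.

For $B=B^*$ let $\Xi(x)=Z(x,y)\col I{-I-iB}$. Then $N(0)=2I$ and
$N'=2y\,\Xi^*h\Xi\ge0$. So $G(x)=G[\Xi(x)]$ is defined on $[0,\eT]$, and
$G(0)=N_B^*N_B$. Put
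\[
E_B=\frac y2\int_0^\eT\rho(H(x),G(x))\,dx.
\]
With $\Pi=\Xi N^{-1}\Xi^*$ we have $G^{-1}=J+2\Pi$ and $\tr(J\Pi)=-r$. Hence
$\rho(H,G)=4\tr(h\Pi)=(2/y)(\log\det N)'$, that is,
\begin{equation}\label{EB}
E_B=\log\det\big(N(\eT)/2\big).
\end{equation}
Furthermore,
\[
(G^{-1})'=-2y(Jh\Pi+\Pi hJ+2\Pi h\Pi)=-y(G^{-1}hG^{-1}-JhJ).
\]
Substituting $h=(H+J)/2$ gives the Riccati equation
\begin{equation}\label{ric}
G'=\frac y2\,(H-GH^{-1}G).
\end{equation}
Let $\Delta_B$ be the expression in braces in \eqref{Delta} for $G_0=N_B^*N_B$.

\begin{La}\label{L1}
We have $E_B\le\Delta_B/2$. If $E_B\le M$, then $\Delta_B\le CE_B$.
\end{La}
\bpr Since $(G-H)H^{-1}(G-H)\ge0$, equation \eqref{ric} gives $G'\le y(H-G)$.
Therefore
\[
G(x)\le e^{-yx}G_0+y\int_0^xe^{-y(x-t)}H(t)\,dt.
\]
The weights on the right have total mass one. Multiply by $H(x)^{-1}$, take the
trace, subtract $2r$ and integrate. This proves the first inequality.

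For the second, rescale so that $y=1$, and put $H=G=G_0$ on the negative axis. Then
$\Delta_B$ is the integral of $e^{-(x-t)}\rho(H(x),H(t))$ over $t<x<\eT$. Put
$p=\rho(H,G)$ and $q(t,x)=\int_t^xp\le2M$. By \eqref{ric} and \eqref{geo},
\[
\|G^{-1/2}G'G^{-1/2}\|=\sinh d(H,G)\le p+\sqrt p.
\]
Hence $d(G(x),G(t))\le q+\sqrt{(x-t)q}$. As $\psi(a)\le a^2e^a$, it follows that
$\psi(d(G(x),G(t)))\le Cq\,e^{(x-t)/2}$. Apply \eqref{tri} to the chain $H(x)$,
$G(x)$, $G(t)$, $H(t)$:
\[
\rho(H(x),H(t))\le Ce^{(x-t)/2}\big(q(t,x)+p(x)+p(t)+p(x)p(t)\big).
\]
Integration against $e^{-(x-t)}$ gives $\Delta_B\le C(E_B+E_B^2)$. \epr

\begin{La}\label{L2}
If $D(y)\le M$, then $E_B\le D(y)+Ce^{-y\eT}$ for some $B$. For any $B$ with
$E_B\le M$ we have $D(y)\le C(E_B+e^{-y\eT})$.
\end{La}
\bpr We first express $D(y)$ through two matrices $X$ and $Y$, and then do the same
for $E_B$.

\Part1 Let $\Phi=Z(\cdot,y)\col0I$ and
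\[
X=4y\int_0^\eT\Phi^*h\Phi\,dx=-2\Phi(\eT)^*J\Phi(\eT).
\]
By Proposition \ref{formula}, $\xi^*X\xi=2y(T^{-1}e_y\xi,e_y\xi)$, so $X>0$.
Continue $H$ by $H_\infty=G[\Phi(\eT)]$. Let $F$ be as in \eqref{weyl}, and put
\[
\Psi=Z(\cdot,y)\col IF,\qquad Y=\re F,\qquad R=\tfrac12\Psi(\eT)^*J\Psi(\eT).
\]
By \eqref{weyl}, $\Phi(\eT)^*J\Psi(\eT)=0$ and $R>0$. Since $h\ge J$, we have
$(\Psi^*J\Psi)'\le-2y\Psi^*J\Psi$, and so $R\le e^{-2y\eT}Y$.

Let $f=e^{-yx}\xi$ on $(0,\infty)$. Inserting
$df=(\delta-ye^{-yx}dx)\xi$ in \eqref{form} gives $2y(Tf,f)=\xi^*Y\xi$. The part of
$f$ beyond $\eT$ is a translate of $e^{-y\eT}f$. By the triangle inequality,
$2y(Te_y\xi,e_y\xi)$ lies between the numbers $(1\pm e^{-y\eT})^2\xi^*Y\xi$. Hence
$D_*:=\tr(X+Y-2I)$ satisfies
\begin{equation}\label{DD}
|D(y)-D_*|\le Ce^{-y\eT}\big(1+\min\{D(y),|D_*|\}\big).
\end{equation}

\Part2 For any $r\times r$ matrix $V$, the solution with initial value
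$\col I{-V}$ is $\Xi=\Psi-2\Phi P$, where $P=(F+V)/2$. Since $-\Xi^*J\Xi$ is
nondecreasing,
\[
\re V\le-\tfrac12\Xi(\eT)^*J\Xi(\eT)=P^*XP-R.
\]
The choice $V=F^*$ gives $X\ge Y^{-1}$, and so $D_*\ge0$. The choice $V=I+iB$
gives, by \eqref{EB},
\[
E_B=\log\det(P^*XP-R),\qquad \re P=(Y+I)/2.
\]
If $B$ is chosen so that $P$ is hermitian, then
\[
E_B\le\log\det X+2\log\det\frac{Y+I}2\le D_*.
\]
With \eqref{DD} this proves the first assertion.

\Part3 For arbitrary $B$ we have $2P=Y+V_1$ with $\re V_1=I$. Therefore
$4P^*XP\ge4P^*Y^{-1}P\ge Y$, and $R\le4e^{-2y\eT}P^*XP$. It follows that
\[
\log\det(P^*XP)\le E:=E_B+Ce^{-2y\eT}.
\]
Since $\re P>0$, we have $|\det P|\ge\det\re P$. Thus
\[
\det\big(Y^{1/2}XY^{1/2}\big)\,\det\Big(I+\frac{Y+Y^{-1}-2I}4\Big)\le e^E.
\]
Both matrices have the form $I+K$ with $K\ge0$, and $\tr K\le\det(I+K)-1$. Hence
$\tr(Y+Y^{-1}-2I)\le4(e^E-1)$ and $\|Y^{-1}\|\le4e^E$. Consequently
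$\tr(X-Y^{-1})\le4e^E(e^E-1)$. Adding, we get $D_*\le4(e^{2E}-1)$, and \eqref{DD}
gives the second assertion. \epr

\noindent\textbf{Proof of Proposition \ref{est}.}
If $\Delta(y)\le M$, choose $B$ with $\Delta_B\le\Delta(y)+e^{-y\eT}$. The first
half of Lemma \ref{L1} and the second half of Lemma \ref{L2} give the first
inequality in \eqref{two}. If $D(y)\le M$, the other two halves give the second
inequality. In either case both $D(y)$ and $\Delta(y)$ are bounded in terms of $M$
and $r$, so both inequalities hold. \epr

\section{Construction of a Hamiltonian}\label{s5}

In this section $g$ is a helical function with $D(y)=O(1)$. Fix $y_0\ge4/\eT$ such
that $D$ is bounded on $[y_0,\infty)$. Constants are independent of the parameter
$\varepsilon\in(0,\eT/2)$.

\begin{La}\label{smooth}
There are regular Hamiltonians $H_\varepsilon$ on $(0,\eT-\varepsilon)$ such that
$g_\varepsilon\to g$ locally uniformly on $[0,\eT)$ and $\Delta_\varepsilon(y)\le C$
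for $y\ge y_0$.
\end{La}
\bpr Fix $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$ and $\int\phi=1$. Put
$\phi_\varepsilon(x)=\varepsilon^{-1}\phi(x/\varepsilon)$ and
$\chi_\varepsilon=\phi_\varepsilon*\phi_\varepsilon(-\,\cdot)$. With
$g_0(x)=|x|I/2$, define
\[
g_\varepsilon=g_0+(g-g_0)*\chi_\varepsilon-\big((g-g_0)*\chi_\varepsilon\big)(0),
\qquad|x|\le\eT-\varepsilon.
\]
Then $k_\varepsilon=k*\chi_\varepsilon$ is smooth, and the corresponding operator
on $L^2_r(0,\eT-\varepsilon)$ satisfies
\begin{equation}\label{Teps}
(T^\varepsilon f,f)=\|f\|^2-\|\phi_\varepsilon*f\|^2
+\big(T(\phi_\varepsilon*f),\phi_\varepsilon*f\big).
\end{equation}
This is positive for $f\ne0$, and $T^\varepsilon-I$ is compact. So $k_\varepsilon$
is an accelerant, and $g_\varepsilon$ belongs to a regular Hamiltonian
$H_\varepsilon$.

We have $|1-\widehat\phi|^2\le C(1-|\widehat\phi|^2)$ on $\BR$. Indeed,
$1-|\widehat\phi|^2$ tends to one at infinity, and it vanishes only at the origin,
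exactly to second order. Hence
$\|f-\phi_\varepsilon*f\|^2\le C(T^\varepsilon f,f)$. For $|\xi|=1$ and $y\ge y_0$
it follows that
\[
|(e_y\xi,f)|\le|(e_y\xi,\phi_\varepsilon*f)|+\|e_y\|\,\|f-\phi_\varepsilon*f\|
\le Cy^{-1/2}(T^\varepsilon f,f)^{1/2}.
\]
That is, $((T^\varepsilon)^{-1}e_y\xi,e_y\xi)\le C/y$.

Next let $f=\one_{(0,\eT-\varepsilon)}e_y\xi$. It differs from $e_y\xi$ by a
function of variation at most $2e^{-y\eT/2}$, so $(Tf,f)\le C/y$. Minkowski's
inequality and \eqref{Teps} give $(T^\varepsilon f,f)\le C/y$. Thus
$D_\varepsilon(y)\le C$ for $y\ge y_0$, and Proposition \ref{est} applies. \epr

\noindent\textbf{Completing the proof of Theorem \ref{crit}.}
By Propositions \ref{formula} and \ref{est}, it only remains to show that $g$
belongs to an admissible Hamiltonian.

Conjugation by $N_B$ preserves $\rho$ and $\cP_0$, hence $\Delta$. Choose
$B_\varepsilon$ so that, for
$\widetilde H_\varepsilon=N_{B_\varepsilon}^*H_\varepsilon N_{B_\varepsilon}$ and
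$y=y_0$, the matrix $G_0=I$ attains the infimum in \eqref{Delta} up to an error
one. Then the functions $w=\tr\widetilde H_\varepsilon$ are bounded in $L^1$. Write
$\rho$ for $\rho(\widetilde H_\varepsilon(x),\widetilde H_\varepsilon(t))$. By
\eqref{geo},
\begin{gather}
w(t)\le(2+\rho)\,w(x),\label{w1}\\
\|\widetilde H_\varepsilon(x)-\widetilde H_\varepsilon(t)\|
\le2\big(w(x)+w(t)\big)\min\{1,\sqrt\rho\}.\label{w2}
\end{gather}
By \eqref{w1} and \eqref{box}, we have
$\int_\Omega w\int_\Omega w^{-1}\le C|\Omega|^2$ for all intervals
$\Omega\subset(0,\eT-\varepsilon)$ of length at most $1/y_0$. This is Muckenhoupt's
condition $A_2$. It implies the reverse H\"older inequality \cite{CF}: the $L^a$
mean of $w$ over such an interval is at most $C$ times its $L^1$ mean, where $a>1$
and $C$ depend only on the $A_2$ constant. So the functions $w$ are bounded in
$L^a$, and we may assume $a\le2$.

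Fix $\tau<\eT$, let $\varepsilon<\eT-\tau$, and divide $(0,\tau)$ into $n$ equal
cells, with $n$ large. Let $\nu$ be the measure $(n/\tau)\,dt\,dx$ on the union of
the squares $\Omega\times\Omega$. By \eqref{box}, $\int\rho\,d\nu\le C/n$.
H\"older's inequality and \eqref{w2} give
\[
\int\|\widetilde H_\varepsilon(x)-\widetilde H_\varepsilon(t)\|\,d\nu\le Cn^{1/a-1}.
\]
The left side dominates the $L^1$ distance from $\widetilde H_\varepsilon$ to the
step function of its averages. Hence the family is precompact in $L^1(0,\tau)$ for
every $\tau<\eT$. Along a subsequence, $\widetilde H_\varepsilon\to\widetilde H$ in
all these spaces and a.e. The limit is a Hamiltonian on $(0,\eT)$, by Fatou's lemma
and because $\cP$ is closed.

Fix $y\ge y_0$. The near-minimizers $G_0$ in \eqref{Delta} remain bounded as
$\varepsilon\to0$. Indeed,
$\tr G_0\le(2+\rho(\widetilde H_\varepsilon(x),G_0))\,w(x)$, and both factors are
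bounded in $L^1(0,\eT/2)$. Fatou's lemma now gives $\Delta(y)\le C$ for
$\widetilde H$, with $C$ independent of $y$. So $\widetilde H$ is admissible.

By Proposition \ref{direct}, the functions $g_\varepsilon+iB_\varepsilon x/2$
converge on $[0,\eT)$ to the helical function of $\widetilde H$. Since
$g_\varepsilon\to g$, the $B_\varepsilon$ converge to some $B$. Then $g$ belongs to
the admissible Hamiltonian $N_{-B}^*\widetilde HN_{-B}$. \epr

\section{Potentials in Sobolev spaces of negative order}\label{s6}

In this section $-1/2<s<0$. Since $y^{-2}\Delta(y)$ is nonincreasing, every
Hamiltonian satisfies
\begin{equation}\label{mono}
\Delta(y)\le4\inf_{y/2\le t\le y}\Delta(t)
\le Cy^{-1-2s}\int_{y/2}^y\Delta(t)\,t^{2s}\,dt.
\end{equation}
For a matrix function $f$, let $\Lambda_y(f)$ be the expression in braces in
\eqref{Delta}, with $\|f(x)-f(t)\|^2$ and $\|f(x)\|^2$ in place of the two values
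of $\rho$. For $0<t\le\eT$ the integral $\int_1^\infty y^{2+2s}e^{-yt}dy$ is
comparable to $t^{-3-2s}$. Together with Hardy's inequality this gives
\begin{equation}\label{hardy}
\int_1^\infty\Lambda_y(f)\,y^{2s}\,dy\le C\|f\|^2_{W^{s+1}}\qquad\text{if }f(0)=0.
\end{equation}

\begin{La}\label{sob}
A Hamiltonian satisfies $\int_1^\infty\Delta(y)y^{2s}dy<\infty$ if and only if
$H\in W^{s+1}$ and $H(0)\in\cP_0$. In that case $H$ is admissible.
\end{La}
\bpr Suppose that the integral converges. Then $\Delta(y)\to0$ by \eqref{mono}, and
\[
\iint\rho(H(x),H(t))\,|x-t|^{-3-2s}\,dt\,dx<\infty.
\]
By \eqref{geo}, $|\log\tr H(x)-\log\tr H(t)|^2\le\rho(H(x),H(t))$. So $\log\tr H$
belongs to $W^{s+1}$, and $H$ is bounded. Then $\rho(H(x),H(t))$ is comparable to
$\|H(x)-H(t)\|^2$, and $H\in W^{s+1}$. Since $H$ is continuous, $\cP_0$ is closed
and $\Delta(y)\to0$, we have $H(0)\in\cP_0$. The converse follows from
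\eqref{hardy} with $f=H-H(0)$. \epr

\noindent\textbf{Proof of Theorem \ref{main} (a)--(c).}
We use Lemma \ref{gauge} to identify potentials in $W^s$ with Hamiltonians
$H\in W^{s+1}$ such that $H(0)=I$.

\Part1 If continuous potentials converge to $v$ in $W^s$, their Hamiltonians
converge uniformly. Proposition \ref{direct} gives (a), with $k=\delta I-g''$. By
Lemma \ref{sob} and Theorem \ref{crit}, $k$ is a generalized accelerant with
$\cE_s(k)<\infty$. Here we use that $D$ is continuous, by Proposition
\ref{formula}.

If $H_1$ and $H_2$ give the same $k$, then $g_2=g_1+iBx/2$. By Theorem \ref{crit},
$H_2=N_B^*H_1N_B$, and evaluation at zero gives $B=0$. So the map is injective.

Conversely, let $k$ be a generalized accelerant with $\cE_s(k)<\infty$. By Theorem
\ref{crit} and Lemma \ref{sob}, a helical function of $k$ belongs to some
$H\in W^{s+1}$ with $H(0)=N_B^*N_B$. The potential corresponding to
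$N_{-B}^*HN_{-B}$ is mapped to $k$. This proves (b).

\Part2 Let $v_n\to v$ in $W^s$, so that $H_n\to H$ in $W^{s+1}$. By Propositions
\ref{direct} and \ref{formula}, $k_n\to k$ and $D_n\to D$ locally uniformly.
Moreover,
\[
\Delta_n(y)\le C\Lambda_y(H-I)+C\Lambda_y(H_n-H).
\]
By \eqref{hardy}, $\limsup_n\int_R^\infty\Delta_n(y)y^{2s}dy\to0$ as $R\to\infty$.
By \eqref{mono}, the $\Delta_n$ are uniformly bounded on $[2,\infty)$. Hence
\eqref{two} transfers the tail estimate to $D_n$, and $\cE_s(k_n)\to\cE_s(k)$.

\Part3 Let $k_n\to k$ and $\cE_s(k_n)\to\cE_s(k)$. There is $R_0\ge2+4/\eT$ such
that the mean of $D_n$ over $[y/2,y]$ is at most one for all $y\ge R_0$ and all
$n$. Apply \eqref{two} at a point where $D_n$ does not exceed this mean. Using the
first inequality in \eqref{mono} and integrating, we get
\begin{equation}\label{tail}
\int_R^\infty\Delta_n(y)y^{2s}dy\le C\int_{R/2}^\infty D_n(y)y^{2s}dy+Ce^{-R\eT/2},
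\qquad R\ge R_0.
\end{equation}
Take $R=R_0$. Since $H_n(0)=I$, the proof of Lemma \ref{sob} shows that the $H_n$
are bounded in $W^{s+1}$. Every uniform limit point lies in $W^{s+1}$, equals $I$
at zero and gives the accelerant $k$. By (b), $H_n\to H$ uniformly. Hence
$D_n\to D$ locally uniformly.

As $\cE_s(k_n)\to\cE_s(k)$, the right side of \eqref{tail} now tends to zero as
$R\to\infty$, uniformly in $n$. The left side dominates a fixed multiple of
\[
\iint_{|x-t|<1/R}\|H_n(x)-H_n(t)\|^2\,|x-t|^{-3-2s}\,dt\,dx.
\]
Together with uniform convergence, this gives $H_n\to H$ in $W^{s+1}$. \epr

\section{The endpoint and other examples}\label{s7}

We first prove the last assertion of Theorem \ref{main}. The construction uses a
small loop of nonzero area, a familiar device in the theory of rough paths. In the
two propositions below it suffices to take $r=1$, since the examples may be
multiplied by the identity matrix.

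\begin{Pn}\label{sharp}
There are potentials $v_n\in C_c^\infty(0,\eT)$ which tend to zero in
$W_2^{-1/2}(\BR)$ and whose accelerants converge to a nonzero distribution.
\end{Pn}
\bpr Put $x_0=\eT/2$. A point has zero $W_2^{1/2}$ capacity. So there are
$\chi_n\in C_c^\infty(0,\eT)$, supported in intervals of length $e^{-5n}$, with
$0\le\chi_n\le1$, $\chi_n=1$ near $x_0$, and $n\chi_n\to0$ in $W_2^{1/2}(\BR)$. Fix
$\phi\in C_c^\infty(\BR)$ with $\int\phi'\overline\phi=i\kappa\ne0$. Define
$iv_n=V_n'$, where
\[
V_n(x)=n\chi_n(x)+e^{-n}\phi\big((x-x_0)/\varepsilon_n\big).
\]
Here $\varepsilon_n\le1$ is so small that the second term is supported in an
interval on which $\chi_n=1$. The $W_2^{1/2}$ seminorm is dilation invariant, so
$v_n\to0$ in $W_2^{-1/2}(\BR)$.

At $\lambda=0$ the transfer matrix of \eqref{sys} across that interval is
$I+i\kappa e^{-2n}j+O(e^{-3n})$. The transfer matrix across the whole support of
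$v_n$ is therefore
\[
e^{-nJ}\big(I+i\kappa e^{-2n}j+O(e^{-3n})\big)e^{nJ}
=I+i\kappa e^{-2n}je^{2nJ}+O(e^{-n}).
\]
It tends to $U=I+\frac{i\kappa}2j(I+J)$. This matrix is unipotent and different
from $I$, so it is not unitary. Since $\|H_n\|\le Ce^{4n}$, the $H_n$ converge in
$L^1$ to the step function $H$ with values $I$ and $QU^*UQ^*\ne I$. Their
accelerants converge to the distribution $k$ associated with $H$. The Hamiltonian
$H$ is admissible, and by Theorem \ref{crit} the only admissible Hamiltonians with
$k=0$ are the constants in $\cP_0$. Hence $k\ne0$. \epr

\begin{Pn}\label{linear}
Let $-1/2<s<0$.
\begin{enumerate}
\item[\rm(i)] Some potential in $W^s$ has a generalized accelerant whose
restriction to $(0,\eT)$ is not in $W^s$.
\item[\rm(ii)] Some hermitian $k\in W_2^s(\BR)$ satisfies
$0<(Tf,f)\le\|f\|^2$ for all $f\ne0$, but corresponds to no potential in $W^s$.
\end{enumerate}
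\end{Pn}
\bpr Write $\widehat f(\lambda)=\int f(x)e^{-i\lambda x}dx$.

(i) Let $k(x)=-\sum_{n\ge1}2^{-ns}e^{i2^nx}$. Then
$(Tf,f)=\|f\|^2+\sum2^{-ns}|\widehat f(2^n)|^2$. Hence
$(T^{-1}e_y,e_y)\le\|e_y\|^2$, and
\[
D(y)\le8y\sum_{n\ge1}\frac{2^{-ns}}{y^2+4^n}\le Cy^{-1-s},\qquad y\ge1.
\]
So $k$ is a generalized accelerant with $\cE_s(k)<\infty$. Let
$\phi\in C_c^\infty(0,\eT)$ with $\int\phi=1$. The functions
$2^{ns}\phi(x)e^{i2^nx}$ tend to zero weakly in $W^{-s}$, while their pairings with
$k$ tend to $-1$. Thus $k\notin W^s$.

(ii) For each $n$ there is $f_n\in C_c^\infty(0,\infty)$ with
\[
\int_{|\lambda|>1}|\widehat f_n|^2\,d\lambda=1,\qquad
\Big|\int_{-1}^1\widehat f_n\,d\lambda\Big|\ge2^n.
\]
Otherwise the Riesz representation theorem would give an $L^2$ function which
equals one on $(-1,1)$ and is orthogonal to $\widehat f$ for all
$f\in C_c^\infty(0,\infty)$. It would lie in the Hardy space of a half-plane, which
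is impossible by boundary uniqueness.

For large $a_n$, define $\lambda_n$ by $a_n\lambda_n^{2s}=2^{-n}$, and put
$p_n(x)=a_n^{1/2}e^{i\lambda_nx}f_n(a_nx)$. Note that $\lambda_n/a_n\to\infty$ as
$a_n\to\infty$. Choose the $a_n$ inductively so that $p_n$ is supported in
$(0,\eT)$ and $\lambda_n\ge4\max\{a_n,\lambda_{n-1}\}$. Let $\widehat k$ be the
indicator function of $S=\bigcup_n[\lambda_n-a_n,\lambda_n+a_n]$. Then
$k\in W_2^s(\BR)$, and $2\pi(Tf,f)=\int_{\BR\setminus S}|\widehat f|^2$ has the
stated bounds. In particular $(Tp_n,p_n)\le1$.

Let $\lambda_n\le y\le2\lambda_n$, and consider
$2\pi((I-T)e_y,p_n)=\int_S\widehat e_y\,\overline{\widehat p_n}$ as $a_n\to\infty$
with $n$ fixed. On the $n$th interval of $S$ we have
$\widehat e_y=(1+o(1))/(y+i\lambda_n)$. The other intervals lie at distance at
least $\lambda_n/2$ from $\lambda_n$. They contribute $o(a_n^{1/2}/y)$, since
$\widehat f_n$ is integrable. So, with $a_n$ large enough,
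\[
|((I-T)e_y,p_n)|\ge c\,2^na_n^{1/2}/\lambda_n
\]
for an absolute constant $c>0$. By \eqref{D2}, $D(y)\ge c^24^na_n/\lambda_n$. The
interval $[\lambda_n,2\lambda_n]$ thus contributes at least a fixed multiple of
$2^n$ to $\cE_s(k)$, and $\cE_s(k)=\infty$. \epr

We close with the scope of Theorem \ref{crit}. On the side of accelerants it
includes every helical function for which $T$ is bounded and boundedly invertible.
On the other side, a bounded Hamiltonian is admissible as soon as
\[
\int_t^\eT\|H(x)-H(x-t)\|^2\,dx=O(t),\qquad t\to0.
\]
This holds if $H$ has finite $2$-variation. In particular it holds for Hamiltonians
of bounded variation, such as those of integrable potentials and of measures. It
also holds almost surely for $H=Qe^{2\beta J}Q^*$, where $r=1$ and $\beta$ is a
real Brownian motion, because Brownian paths belong to $B^{1/2}_{2,\infty}$; see
\cite{Ci}. This is the Hamiltonian of \eqref{sys} when $iv=\beta'$ is white noise.
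Thus white noise almost surely has a generalized accelerant, and \eqref{krein}
recovers the Brownian path from the helical function.

\end{document}
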